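\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Nikodym-type sets and chaotic curvature]{An elementary proof of the $7/3$ bound for Nikodym-type sets in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sogge proved that Nikodym-type sets in a three-dimensional Riemannian manifold have Minkowski dimension at least $7/3$ if the geodesics involved satisfy his chaotic curvature condition. We prove this by one double count and a Taylor expansion of the determinant of two Jacobi fields. No Fourier analysis is used. The proof also bounds the Hausdorff dimension, asks only that the geodesics meet the set in positive length, and allows chaotic curvature of any finite order.
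\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Sogge's paper \cite{So} on the dimension of Nikodym-type sets in curved spaces.

In the Euclidean Nikodym problem one is given a set $\Omega$ and a family of line segments, each lying mostly in $\Omega$, whose union has positive measure. One asks how small $\Omega$ can be. In the plane it has full dimension, by the estimates of C\'ordoba \cite{C}. In $\R^3$ the lower bound $7/3$ is due to Bourgain \cite{B} and the bound $5/2$ to Wolff \cite{W}. Wang and Zahl \cite{WZ} have since settled the closely related Kakeya set conjecture in $\R^3$.

Now let $M^3$ be a smooth connected Riemannian manifold. As in \cite{So}, we work with geodesics of a fixed length $\alpha$, which we assume to be smaller than the injectivity radius.

\begin{definition}\label{def:nik}
Let $\F$ be a family of geodesics of length $\alpha$ and let $\Omega\subset M^3$. We write $\Omega^*_\F$ for the union of all $\gamma\in\F$ such that $\gamma\cap\Omega$ has positive length. We call $\Omega$ a \emph{weak Nikodym-type set} for $\F$ if $|\Omega^*_\F|>0$.
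\end{definition}

Sogge's Nikodym-type sets satisfy more: for every $\lambda<1$ close to $1$, the geodesics with $|\gamma\cap\Omega|\ge\lambda|\gamma|$ must already cover a set of positive measure.

Minicozzi and Sogge \cite{MS} showed that such sets can be two-dimensional, so some hypothesis is needed. In \cite{So}, Wolff's bound is extended to spaces of constant curvature. That case, which can now be reduced to the Euclidean one \cite{GaLX}, will not concern us. The main result of \cite{So}, its Theorem 3.4, treats the opposite situation. If $\F$ satisfies the \emph{chaotic curvature condition}, recalled in Section 2, then Nikodym-type sets for $\F$ have Minkowski dimension at least $7/3$. For weak Nikodym-type sets, Theorem 4.1 of \cite{So} gives $9/4$. The proofs combine the hairbrush and bush arguments with $L^2$ bounds for Fourier integral operators with folds \cite{MT,GS}, and a long computation is needed to verify the fold conditions.

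Dai, Gong and Guo \cite{DGG}, working with analytic metrics, showed that Sogge's condition cannot hold for all geodesics at once, so it is the statement for families that matters. They also introduced chaotic curvature of higher order and showed that order at most $3$ is generic. Polynomial partitioning gives the bound $2+1/7$ under Sogge's condition and $2+1/11$ for order at most $3$; see \cite{DGGZ,GLX,DGG}. Nadjimzadah \cite{N} has passed $7/3$ for a class of translation-invariant curved Kakeya problems. For geodesics with chaotic curvature we know of no proof of the bound $7/3$ other than Sogge's.

We shall prove that \emph{weak Nikodym-type sets have Hausdorff dimension at least $7/3$ whenever the curvature is chaotic of finite order along each geodesic of $\F$}. This is Theorem \ref{thm:main} below, and it contains both of Sogge's theorems on chaotic curvature. Section 2 contains the geometry and reduces the theorem to an estimate at a single scale. Section 3 proves that estimate. In Section 4 we deduce a bound for the Nikodym maximal function and mention what is left open.

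Here is the idea, in rough form. Suppose that $\delta^{-2}$ tubes of width $\delta$ cover a set $E$ with multiplicity $\mu$, so that $|E|\approx\mu^{-1}$, and suppose that they cross at angles $\approx1$. Each tube meets about $\mu/\delta$ others. By averaging, there are two tubes which are both met by about $\mu^2$ tubes. The geodesics meeting two given ones depend on two parameters. In flat space they may all lie in a plane, but chaotic curvature forces them to sweep out a volume. Our $\mu^2$ tubes are therefore essentially disjoint, so $|E|\gtrsim\mu^2\delta^2$, and hence $|E|\gtrsim\delta^{2/3}$.

This count is a variant of Schlag's proof \cite{Sc} of Bourgain's Euclidean bound, which uses the lines meeting three given lines. Counting of this kind also appears in Kolasa and Wolff \cite{KW}, and the pigeonholing of multiplicities and angles comes from \cite{W}. The curves meeting two intersecting curves are studied in \cite{GGNSZ}, where it is pointed out that they should generically fill a volume. Our Lemma \ref{lem:jacobi} is a Jacobi field version of the link between chaotic curvature and contact order found in \cite{DGGZ,DGG}. What we add is the observation that this lemma is exactly the nondegeneracy that the count requires. No result from these papers is used in the proof.

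We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, where $C$ depends only on the metric and on the local data fixed in Lemma \ref{lem:graphs}. Lengths and measures of sets are outer measures, so no measurability is assumed.

\section{Chaotic curvature and Jacobi fields}

Let $\gamma(t)$, $0\le t\le\alpha$, be a unit speed geodesic, and let $e_1,e_2$ be parallel orthonormal vector fields along $\gamma$ which are normal to it. Put
\[
\rho(t)=\operatorname{Ric}(e_1(t),e_2(t)).
\]
The projection of the Ricci image of $e_1$ onto the orthogonal complement of $\dot\gamma$ and $e_1$ is $\rho e_2$. Thus Sogge's chaotic curvature condition \cite[(3.1)]{So} says that $|\rho|+|\rho'|\ne0$ on $[0,\alpha]$ for every choice of $e_1,e_2$. We need less.

\begin{definition}
The geodesic $\gamma$ is of \emph{finite type} if, for every choice of $e_1,e_2$, the function $\rho$ has no zero of infinite order in $[0,\alpha]$.
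\end{definition}

In the frame $e_1,e_2$ a normal Jacobi field is an $\R^2$-valued solution of $J''+R(t)J=0$, where $R_{ij}=\langle R(e_i,\dot\gamma)\dot\gamma,e_j\rangle$. In three dimensions
\[
R_{12}=R_{21}=\rho,
\]
because when $\operatorname{Ric}(e_1,e_2)$ is computed as a trace over $\dot\gamma,e_1,e_2$, the last two terms vanish by antisymmetry. The next lemma is the only place where the curvature hypothesis is used.

\begin{lemma}\label{lem:jacobi}
Let $J_1,J_2$ be linearly independent normal Jacobi fields along a geodesic of finite type. Then $D=\det(J_1,J_2)$ has no zero of infinite order.
\end{lemma}

\begin{proof}
Suppose that it has one, and translate $t$ so that this zero is at $t=0$. We may rotate the frame and change the basis of the span of $J_1,J_2$, since this only multiplies $D$ by a nonzero constant. As $D(0)=0$, we can arrange that $J_1(0)=0$ and $J_1'(0)=e_1$. Then $J_1''(0)=0$, and
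\[
0=D'(0)=\det(e_1,J_2(0)),\qquad 0=D''(0)=2\det(e_1,J_2'(0)).
\]
After subtracting a multiple of $J_1$ from $J_2$ and normalizing, we therefore have $J_2(0)=e_1$ and $J_2'(0)=0$.

Write $J_i=a_ie_1+b_ie_2$. Then $a_1=t+O(t^2)$, $a_2=1+O(t)$, and
\[
b_i''+R_{22}b_i=-\rho a_i,\qquad b_i(0)=b_i'(0)=0 .
\]
By hypothesis $\rho=ct^m+O(t^{m+1})$ for some $m\ge0$ and $c\ne0$. Comparing Taylor coefficients gives
\[
b_1=\frac{-c\,t^{m+3}}{(m+2)(m+3)}+O(t^{m+4}),\qquad
b_2=\frac{-c\,t^{m+2}}{(m+1)(m+2)}+O(t^{m+3}).
\]
Hence
\[
D=a_1b_2-a_2b_1=\frac{-2c\,t^{m+3}}{(m+1)(m+2)(m+3)}+O(t^{m+4}),
\]
which is a contradiction.
\end{proof}

Next we pass to nearby geodesics. Fix $\gamma_0$ of finite type. Since $\alpha$ is less than the injectivity radius, $\gamma_0$ is embedded and has no conjugate points. Take Fermi coordinates $(t,y)\in\R\times\R^2$ about a slight extension of $\gamma_0$. Then $\gamma_0(t)=(t,0)$, and $\partial_{y_1},\partial_{y_2}$ form a parallel orthonormal frame along it. Nearby geodesics are graphs
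\[
\gamma_p(t)=(t,X(p,t)),\qquad t\in I,\quad p\in B,
\]
where $X$ is smooth and $p=(X(p,0),\partial_tX(p,0))\in\R^4$. Here $I$ is a compact interval containing $[0,\alpha]$ in its interior, and $B$ is a small closed ball about $0$. Let $A(p,t)$ be the $2\times4$ matrix $\partial_pX(p,t)$.

Reparameterizing a family of geodesics changes its variation field only by a tangential term. Consequently $t\mapsto A(0,t)w$ is the normal Jacobi field along $\gamma_0$ with initial data $w\in\R^4$.

\begin{lemma}\label{lem:graphs}
After shrinking $B$ and $I$, there is an integer $k\ge1$ such that the following hold for all $p,q\in B$, all $t,t_1,t_2\in I$ and all orthonormal $u,v\in\R^4$. If $f=X(q,\cdot)-X(p,\cdot)$, then
\begin{equation}\label{eq:angle}
\|f\|_{C^2(I)}\lesssim|p-q|\lesssim|f(t)|+|f'(t)|.
\end{equation}
Moreover,
\begin{equation}\label{eq:conj}
\left|\det\begin{pmatrix}A(p,t_1)\\ A(p,t_2)\end{pmatrix}\right|\gtrsim|t_1-t_2|^2,
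\end{equation}
and
\begin{equation}\label{eq:type}
\sum_{j=0}^k\bigl|\partial_t^j\det\bigl(A(p,t)u,A(p,t)v\bigr)\bigr|\gtrsim1 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:angle} holds because $X$ is smooth. A Jacobi field is determined by its value and derivative at any point, so the derivative of $p\mapsto(X,\partial_tX)(p,t)$ at $p=0$ is invertible for each $t$. This gives the second inequality when $B$ is small.

The determinant in \eqref{eq:conj}, divided by $(t_1-t_2)^2$, extends continuously to $t_1=t_2$. Its value there is the Jacobian of the map just considered. When $p=0$ and $t_1,t_2\in[0,\alpha]$ this quotient does not vanish, since $\gamma_0$ has no conjugate points. So \eqref{eq:conj} follows by compactness.

Finally, for $p=0$ and each $t\in[0,\alpha]$ and $(u,v)$, some $t$-derivative of the determinant in \eqref{eq:type} is nonzero, by Lemma \ref{lem:jacobi}. This is an open condition, so compactness gives \eqref{eq:type}.
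\end{proof}

Our result is the following.

\begin{theorem}\label{thm:main}
Let $\F$ be a family of geodesics of length $\alpha$, each of finite type. Then every weak Nikodym-type set for $\F$ has Hausdorff dimension, and hence also lower Minkowski dimension, at least $7/3$. In particular this holds if $\F$ satisfies the chaotic curvature condition.
\end{theorem}

It follows from an estimate at one scale in the coordinates above. By a \emph{$\delta$-cube} we mean a half-open cube of the grid $\delta\mathbb Z^3$. For $E\subset\R^3$, let $E^*_\lambda$ be the union of the graphs $\gamma_p$, $p\in B$, for which
\begin{equation}\label{eq:dense}
|\{t\in I:\ \gamma_p(t)\in E\}|\ge\lambda .
\end{equation}

\begin{proposition}\label{prop:main}
If $0<\delta\le1/2$, $0<\lambda\le1$ and $E$ is a finite union of $\delta$-cubes, then
\begin{equation}\label{eq:main}
|E^*_\lambda|\lesssim\bigl(\lambda^{-1}\log(1/\delta)\bigr)^{4k+11}\,\delta^{-1}|E|^{3/2}.
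\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
Suppose that $\Omega$ has Hausdorff dimension less than some $d<7/3$. We show that $|\Omega^*_\F|=0$.

Identify a geodesic with its initial unit vector. Each $\gamma_0\in\F$ has a neighborhood consisting of subarcs of the graphs $\gamma_p$, $p\in B$, and countably many such neighborhoods cover $\F$. It therefore suffices to work in one coordinate system, with $\Omega$ bounded, and to prove that $|\Omega^*_\lambda|=0$ for each $\lambda>0$.

Let $j_0$ be so large that $\sum_{j\ge j_0}j^{-2}<\lambda$. By the assumption on the dimension, $\Omega\subset\bigcup_{j\ge j_0}E_j$, where $E_j$ is a union of at most $2^{jd}$ dyadic cubes of side $2^{-j}$. By subadditivity, $\Omega^*_\lambda\subset\bigcup_{j\ge j_0}(E_j)^*_{1/j^2}$. Since $|E_j|\le2^{j(d-3)}$, \eqref{eq:main} gives
\[
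|\Omega^*_\lambda|\lesssim\sum_{j\ge j_0}j^{3(4k+11)}\,2^{\frac32(d-\frac73)j}.
\]
The right side tends to zero as $j_0\to\infty$.
\end{proof}

\section{Geodesics crossing two fixed geodesics}

In this section we prove Proposition \ref{prop:main}. Let $p,q\in B$ and $f=X(q,\cdot)-X(p,\cdot)$. We say that \emph{$q$ crosses $p$ at height $t$} if
\[
|f(t)|\le2\delta\qquad\text{and}\qquad|p-q|>C_0\delta .
\]
Here $C_0\ge1$ is a constant, so large that by \eqref{eq:angle} every crossing satisfies
\begin{equation}\label{eq:trans}
|f'(t)|\gtrsim|p-q|.
\end{equation}

Suppose that $q_1,q_2$ cross $p$ at heights $t_1,t_2$. For $i=1,2$, let $\nu_i\in\R^2$ be a unit vector orthogonal to $\partial_tX(q_i,t_i)-\partial_tX(p,t_i)$. For $s\in I$ form the $4\times4$ matrix
\[
\Lambda(s)=\begin{pmatrix}\nu_1^TA(p,t_1)\\ \nu_2^TA(p,t_2)\\ A(p,s)\end{pmatrix}.
\]
Its kernel consists of the infinitesimal motions of $\gamma_p$ which preserve both crossings and fix the point $\gamma_p(s)$. We need two lemmas. The first says that $\Lambda(s)$ is invertible for most $s$. The second says that, when it is, $p$ is nearly determined by $q_1$, $q_2$ and the point $\gamma_p(s)$.

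\begin{lemma}\label{lem:heights}
{\rm(a)} The heights at which $q$ crosses $p$ form a set of measure $\lesssim\delta/|p-q|$.

{\rm(b)} If $q_1,q_2$ cross $p$ at heights $t_1\ne t_2$, then for $\eta>0$
\[
|\{s\in I:\ |\det\Lambda(s)|<\eta\}|\lesssim\bigl(\eta/|t_1-t_2|^2\bigr)^{1/k}.
\]
\end{lemma}

\begin{lemma}\label{lem:few}
Fix $q_1,q_2\in B$, $s\in I$, a $\delta$-cube $Q$ and $0<\eta\le1$. Consider the $p\in B$ such that $\gamma_p(s)\in Q$ and such that $q_1,q_2$ cross $p$ at some heights $t_1,t_2$ with $|\det\Lambda(s)|\ge\eta$. These $p$ can be covered by $O(\eta^{-6})$ balls of radius $O(\delta/\eta)$.
\end{lemma}

We first carry out the count, and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Discretization.} We may assume that $|E^*_\lambda|>0$. This set meets at least $\delta^{-3}|E^*_\lambda|$ of the $\delta$-cubes, so it meets $\gtrsim\delta^{-2}|E^*_\lambda|$ cubes in a single layer $t_0\le t<t_0+\delta$. In each of these choose a point $x\in E^*_\lambda$, and a graph $\gamma_{p(x)}\ni x$ satisfying \eqref{eq:dense}. Let $P$ be the set of the $p(x)$ and let $N=\#P$.

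The chosen points satisfy $|x-x'|\lesssim|p(x)-p(x')|+\delta$. So a ball of radius $r\ge\delta$ contains $p(x)$ for only $O((r/\delta)^2)$ of them. It follows that $N\gtrsim\delta^{-2}|E^*_\lambda|$ and
\begin{equation}\label{eq:ball}
\#\{q\in P:\ |q-p|\le r\}\lesssim(r/\delta)^2,\qquad p\in\R^4,\quad r\ge\delta .
\end{equation}
Let $n(t)$ be the number of cubes of $E$ at height $t$, and put
\[
V=\int n(t)\,dt=\delta^{-2}|E|.
\]
Then \eqref{eq:main} will follow from
\begin{equation}\label{eq:goal}
N^2\lesssim\bigl(\lambda^{-1}\log(1/\delta)\bigr)^{8k+22}\,V^3 .
\end{equation}
Below we use counting measure on $P$ and Lebesgue measure on $I$.

\emph{Multiplicity and angle.} Let $\mu=\lambda N/(2V)$. If $\mu$ is at most a fixed large constant, then $N\lesssim V/\lambda$, and \eqref{eq:goal} holds because $N^2\le N^3$. So assume that $\mu$ is large.

The pairs $(p,t)\in P\times I$ with $\gamma_p(t)\in E$ have measure at least $\lambda N$. Discard those for which the cube containing $\gamma_p(t)$ contains $\gamma_q(t)$ for at most $\mu$ values of $q\in P$. At height $t$ this removes at most $\mu n(t)$ pairs, so the total measure removed is at most $\mu V=\lambda N/2$. By \eqref{eq:ball}, only $O(1)$ points of $P$ lie within $C_0\delta$ of $p$. Hence for each remaining pair $(p,t)$, at least $\mu/2$ points $q\in P$ cross $p$ at height $t$.

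The distances $|p-q|$ lie in $L\lesssim\log(1/\delta)$ dyadic ranges. Put $\sigma=\lambda/(4L)$. Pigeonholing twice, we find $\theta\ge\delta$ and a set $G$ of the remaining pairs, of measure at least $\lambda N/(2L)=2\sigma N$, with the following property. For each $(p,t)\in G$ the set
\[
P(p,t)=\{q\in P:\ q\text{ crosses }p\text{ at height }t,\ \ \theta<|p-q|\le2\theta\}
\]
has at least $\mu/(2L)=\sigma N/V$ elements. Write $G_p=\{t:(p,t)\in G\}$.

\emph{The double count.} Let $\eta=c\,\sigma^{k+2}$, where $c$ is a small constant. Let $\mathcal M$ be the measure of the set of all $(p,q_1,q_2,t_1,t_2,s)\in P^3\times I^3$ such that
\[
t_1,t_2,s\in G_p,\qquad q_1\in P(p,t_1),\qquad q_2\in P(p,t_2),\qquad|\det\Lambda(s)|\ge\eta .
\]

For a lower bound, choose $p$ first. Since $G$ has measure at least $2\sigma N$, there are at least $\sigma N/|I|$ values of $p$ with $|G_p|\ge\sigma$. For such a $p$, the pairs $t_1,t_2\in G_p$ with $|t_1-t_2|\ge\sigma/4$ have measure at least $\sigma^2/2$. There are then at least $(\sigma N/V)^2$ choices of $q_1,q_2$. Finally, if $c$ is small, Lemma \ref{lem:heights}(b) leaves a set of $s\in G_p$ of measure at least $\sigma/2$. Thus
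\begin{equation}\label{eq:lower}
\mathcal M\gtrsim\sigma^6N^3/V^2 .
\end{equation}

For an upper bound, choose $q_1,q_2$ first. Since $|q_1-q_2|\le4\theta$, there are $\lesssim N(\theta/\delta)^2$ choices, by \eqref{eq:ball}. Given also $s$, the point $\gamma_p(s)$ lies in one of $n(s)$ cubes. By Lemma \ref{lem:few} and \eqref{eq:ball}, there are $\lesssim\eta^{-8}n(s)$ possible $p\in P$. For each of them, $(t_1,t_2)$ lies in a set of measure $\lesssim(\delta/\theta)^2$, by Lemma \ref{lem:heights}(a). The powers of $\theta/\delta$ cancel, and integrating in $s$ gives
\begin{equation}\label{eq:upper}
\mathcal M\lesssim\eta^{-8}NV .
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give $N^2\lesssim\sigma^{-8k-22}V^3$, and hence \eqref{eq:goal}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:heights}]
We use the standard sublevel set estimate. If $g:I\to\R^d$, with $d\le2$, satisfies $\|g\|_{C^{m+1}}\lesssim1$ and $\sum_{j=0}^m|g^{(j)}|\gtrsim1$ on $I$, where $1\le m\le k$, then
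\begin{equation}\label{eq:sub}
|\{t\in I:\ |g(t)|\le\varepsilon\}|\lesssim\varepsilon^{1/m}.
\end{equation}
To see this, split $I$ into $O(1)$ intervals, on each of which $|h^{(j)}|\gtrsim1$ for one component $h$ of $g$ and one $j\le m$. We may assume that $\varepsilon$ is small, so that intervals with $j=0$ contribute nothing. If the sublevel set has measure $\tau>0$ in one of the others, it contains $j+1$ points of that interval at mutual distances $\gtrsim\tau$. The divided difference of $h$ at these points is $O(\varepsilon\tau^{-j})$, and it equals $h^{(j)}(\xi)/j!$ for some $\xi$ in the interval. Hence $\tau\lesssim\varepsilon^{1/j}\le\varepsilon^{1/m}$.

Part (a) is \eqref{eq:sub} with $m=1$ and $g=f/|p-q|$, in view of \eqref{eq:angle}.

For (b), let $\ell_i=\nu_i^TA(p,t_i)$. Multiplying the two blocks in \eqref{eq:conj} on the left by rotations, we can make $\ell_1$ and $\ell_2$ two of the four rows. The other rows are bounded, so $|\ell_1\wedge\ell_2|\gtrsim|t_1-t_2|^2$. Let $u,v$ be an orthonormal basis of $\ker\ell_1\cap\ker\ell_2$. In an orthonormal basis of $\R^4$ ending with $u,v$, the matrix $\Lambda(s)$ is block triangular, and so
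\[
|\det\Lambda(s)|=|\ell_1\wedge\ell_2|\,\bigl|\det\bigl(A(p,s)u,A(p,s)v\bigr)\bigr|.
\]
Now apply \eqref{eq:type} and \eqref{eq:sub} with $m=k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Let $\kappa=c\eta$, with $c$ a small constant, and cover $B\times I\times I$ by $O(\eta^{-6})$ sets of diameter at most $\kappa$. Suppose that two triples $(p,t_1,t_2)$ and $(p',t_1',t_2')$, both as in the statement, lie in the same set. It suffices to show that $w=p'-p$ satisfies $|w|\lesssim\delta/\eta$.

Since $|w|\le\kappa$,
\begin{equation}\label{eq:lin}
X(p',t')-X(p,t')=A(p,t)w+O(\kappa|w|)\qquad\text{if }|t'-t|\le\kappa .
\end{equation}
Take $t=t'=s$. Both $\gamma_p(s)$ and $\gamma_{p'}(s)$ lie in $Q$, so
\begin{equation}\label{eq:rows34}
|A(p,s)w|\lesssim\kappa|w|+\delta .
\end{equation}

Next take $t=t_i$ and $t'=t_i'=t_i+h$, and let $f=X(q_i,\cdot)-X(p,\cdot)$. Since $q_i$ crosses $p'$ at height $t_i'$, the left side of \eqref{eq:lin} is $f(t_i+h)+O(\delta)$. Using $|f(t_i)|\le2\delta$, $|f''|\lesssim|p-q_i|$ and $|h|\le\kappa$, we get
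\[
A(p,t_i)w=hf'(t_i)+O\bigl(\kappa|h|\,|p-q_i|+\kappa|w|+\delta\bigr).
\]
As $\kappa$ is small, this and \eqref{eq:trans} show that $|h|\,|p-q_i|\lesssim|w|+\delta$. The error term is therefore $O(\kappa|w|+\delta)$. Since $\nu_i$ is orthogonal to $f'(t_i)$,
\begin{equation}\label{eq:rows12}
|\nu_i^TA(p,t_i)w|\lesssim\kappa|w|+\delta,\qquad i=1,2.
\end{equation}

The matrix $\Lambda(s)$ belonging to $(p,t_1,t_2)$ has bounded entries and $|\det\Lambda(s)|\ge\eta$. By Cramer's rule, \eqref{eq:rows34} and \eqref{eq:rows12},
\[
\eta|w|\lesssim|\Lambda(s)w|\lesssim c\eta|w|+\delta .
\]
For small $c$ this gives $|w|\lesssim\delta/\eta$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{The maximal function and some problems}

Sogge obtains his dimension bounds from restricted weak-type estimates for the Nikodym maximal function
\[
f^*_\delta(x)=\sup_{x\in\gamma\in\F}|T^\delta_\gamma|^{-1}\int_{T^\delta_\gamma}|f|,
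\]
where $T^\delta_\gamma$ is the $\delta$-neighborhood of $\gamma$. Proposition \ref{prop:main} gives these as well.

\begin{corollary}\label{cor:max}
Let $\F$ be a compact family of geodesics of length $\alpha$ and of finite type. There is a constant $C$ such that, for small $\delta$, $0<\lambda\le1$ and every measurable set $F$,
\[
|\{x:\ (\chi_F)^*_\delta(x)\ge\lambda\}|\le C\bigl(\lambda^{-1}\log(1/\delta)\bigr)^{C}\delta^{-1}|F|^{3/2}.
\]
\end{corollary}

\begin{proof}
By compactness we may assume that $\F$ consists of subarcs of the graphs $\gamma_p$ in one coordinate system, and that $F$ lies in a bounded part of it. Let $C_1$ be large and then $c$ small. Let $E$ be the union of the $\delta$-cubes whose $C_1\delta$-neighborhoods meet $F$ in measure at least $c\lambda\delta^3$. Then $|E|\lesssim|F|/\lambda$.

If $\gamma\subset\gamma_p$ and $|F\cap T^\delta_\gamma|\ge\frac\lambda2|T^\delta_\gamma|$, then by Fubini's theorem
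\[
\int_I|\{z\in F:\ |z-\gamma_p(t)|\le C_1\delta\}|\,dt\gtrsim\lambda\delta^3 .
\]
The integrand is $O(\delta^3)$, so $\gamma_p(t)\in E$ on a set of $t$ of measure at least $c\lambda$. The level set is thus contained in $E^*_{c\lambda}$, and \eqref{eq:main} applies.
\end{proof}

The level set has bounded measure. Raising the estimate to the power $2/3$, we therefore recover Proposition 3.5 of \cite{So}, now for every $\lambda>0$.

Our power of $\lambda$ is large, and we do not obtain the $L^{7/3}$ maximal estimate discussed in Section 5 of \cite{So}. The loss comes from \eqref{eq:lower} and Lemma \ref{lem:few}, where we have not tried to treat short pieces of geodesics efficiently.

Nor do we reach dimension $5/2$. The same count with four fixed geodesics, in place of two geodesics and a point, would formally give that exponent. However, the four crossing conditions are linearly dependent whenever a single nonzero Jacobi field along $\gamma_p$ is orthogonal to $\nu_i$ at each height $t_i$. Lemma \ref{lem:jacobi} does not exclude this, and it would be interesting to handle that case by another argument.

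\end{document}
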